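\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\he}{\dagger}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

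\title[Hermitian duals via algebra-valued forms]{Hermitian duals for Bernstein blocks\\ via algebra-valued forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opdam and Solleveld showed that the equivalences between Bernstein blocks and module categories of
twisted affine Hecke algebras, as constructed from Bernstein's progenerator, preserve Hermitian duals.
We give a short proof that produces the isomorphism explicitly. It rests on a form on the progenerator
with values in the Hecke algebra, which is compatible with the involution for reasons of positivity.

We also give short proofs of their results on parabolic induction and second adjointness, and on
generic constituents of principal series.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a Bernstein block of a reductive $p$-adic group is described by an affine Hecke algebra, it
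acquires two notions of Hermitian duality:
\begin{itemize}
\item one from the group, which acts on conjugate-linear functionals via $g \mapsto g^{-1}$,
\item one from the algebra, which acts on them via the involution $T_w^* = T_{w^{-1}}$.
\end{itemize}
For the Hecke algebra of a type, the involution comes from the group. For the endomorphism algebra of
Bernstein's progenerator $\Pi$ it is only defined in terms of a presentation, and it is not evident
that the two dualities are related. Opdam and Solleveld \cite{OpSo} proved that they agree.
The purpose of this paper is to give a simpler proof of that theorem.\\

\textbf{Hermitian duals}

Throughout, $\HH = \HH^\circ \rtimes \C[\Gamma,\natural]$ is a twisted affine Hecke algebra with
positive parameters and finite Weyl group $W$. Its Bernstein subalgebra is $\A \cong \C[X]$, and
$\he$ denotes Hermitian duals. The next result is \cite[Theorem A]{OpSo}, that is, Theorem 5.3 of
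that paper together with its extension in \S 8.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:main})}\\
Let $\Rep(G)^{\mf s}$ be a Bernstein block of a connected reductive group over a non-archimedean
local field. Suppose that $\End_G(\Pi)^{op}$ is identified with $\HH$ as in \cite{Hei} or
\cite[\S 10]{Sol}, or more generally as in Condition \ref{cond}. For every
$\pi \in \Rep(G)^{\mf s}$ we have $\pi^\he \in \Rep(G)^{\mf s}$, and there is a natural isomorphism
of $\HH$-modules
\[
\Hom_G(\Pi,\pi)^\he \cong \Hom_G(\Pi,\pi^\he).
\]
\end{thmintro}

The proof in \cite{OpSo} first determines the Hermitian duals of parabolically induced $\HH$-modules,
by computations with the Bruhat order. It combines this with Roche's compatibility theorem for
parabolic induction and a limit argument to identify the bimodule $\Hom_G(\Pi,\Pi^\he)$. Then it
compares resolutions of finitely generated modules, passes to direct limits, and finally
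incorporates $\Gamma$ and $\natural$.

Our proof has three steps, and treats all $\pi$, $\Gamma$ and $\natural$ at once.
\begin{enumerate}[(i)]
\item Integration gives $\Pi$ a positive $\A$-valued form $\langle\,,\rangle$. With the standard basis
$N_w$ of $\HH$ over $\A$, we turn it into an $\HH$-valued form
\[
[f,f'] = \sum\nolimits_{w \in W\Gamma} N_w \, \langle f N_w, f' \rangle .
\]
It satisfies $[fh,f'] = h^*[f,f']$.
\item The usual duality for induced representations says that $[\,,]$ is the universal $G$-invariant
sesquilinear form on $\Pi$. Hence $[f,f'h] = [f,f']\,\phi(h)$ for an algebra endomorphism $\phi$ of
$\HH$ that fixes $\A$ pointwise.
\item Such a $\phi$ multiplies each intertwining element of $\HH$ by an element of $\A$ of norm one.
These factors are positive because $\langle\,,\rangle$ is, so they equal $1$ and $\phi$ is the identity.
\end{enumerate}
The theorem then follows by tensoring with an $\HH$-module. Step (iii) shows that transposition of
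endomorphisms of $\Pi$ corresponds to $*$, which is what is needed in \cite{OpSo} to match the two
resolutions. We never need to know how the generators of $\HH$ are built from Harish-Chandra's
intertwining operators. From $p$-adic representation theory we only use that $\Pi$ is a progenerator
and that normalized induction commutes with duals. The complete proof occupies
Sections \ref{sec:prelim}--\ref{sec:padic}.

Several ingredients have precedents. Algebra-valued inner products go back to Rieffel \cite{Rie},
and Clare \cite{Cla} used them for parabolic induction. Barbasch and Ciubotaru \cite[\S 2]{BaCi2}
considered the scalar inner product on $\Pi$, and in the Iwahori-spherical case they obtained from
$\Pi$ a different star operation on $\HH$. Step (iii) is comparable to the result of Antor and Okada
\cite{AnOk} that a graded isomorphism of graded Hecke algebras is determined by its restriction to
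the polynomial subalgebra. In the affine case some extra hypothesis is necessary, as conjugation by
units of $\A$ shows.\\

\textbf{Parabolic induction and generic representations}

The last two sections are not needed for Theorem \ref{thm:A}. They show that our first lemma also
leads quickly to \cite[Theorems B, C and F]{OpSo}. For a set $P$ of simple roots we have a parabolic
subalgebra $\HH^P$, an opposite set $P^{op}$ and a $*$-isomorphism
$\psi_{\Delta P} : \HH^P \to \HH^{P^{op}}$.

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:par})}\\
Parabolic induction commutes with Hermitian duals, and parabolic restriction does so up to replacing
$P$ by $P^{op}$ via $\psi_{\Delta P}$. The functor $\ind_{\HH^P}^{\HH}$ has the left adjoint
$\pi \mapsto \pi \circ \psi_{\Delta P}$, and $\Res^{\HH}_{\HH^P}$ has the right adjoint
$\rho \mapsto \ind_{\HH^{P^{op}}}^{\HH}(\rho \circ \psi_{\Delta P}^{-1})$.
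\end{thmintro}

For graded Hecke algebras, second adjointness is due to Barbasch and Ciubotaru \cite{BaCi1}.
The final result is the Hecke algebra analogue of \cite[Theorem 1]{CaSh}. Its proof in \cite{OpSo}
uses local constants, whereas we only need a calculation with weights in rank one.

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:gen})}\\
Suppose that $\natural = 1$ and that the labels satisfy $\lambda \geq \lambda^* \geq 0$. Then
$\ind_{\A}^{\HH}(t)$ has a unique generic constituent. It is a subrepresentation if $|t|$ is dominant,
and a quotient if $|t^{-1}|$ is dominant.
\end{thmintro}

We do not revisit the results of \cite{OpSo} on the Langlands classification and on Whittaker models.

\section{Preliminaries}\label{sec:prelim}

Our conventions agree with \cite[\S 1 and \S 8]{OpSo}. Let $(X,R,Y,R^\vee,\Delta)$ be a based root
datum, with Weyl group $W$ and longest element $w_\Delta$. Let $\HH^\circ$ be its affine Hecke algebra
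for $q>1$ and real label functions $\lambda,\lambda^*$. It has the basis $N_w$ $(w \in W \ltimes X)$,
where $T_s = q_s^{1/2} N_s$ for simple reflections $s$. The Bernstein elements $\theta_x$ $(x \in X)$
span $\A \cong \C[X]$, the ring of regular functions on $T = \Hom(X,\C^\times)$. We write
$T_\un = \Hom(X,S^1)$.

The conjugate-linear anti-involution $*$ is given by $N_w^* = N_{w^{-1}}$.
By \cite[Proposition 1.12]{Opd},
\begin{equation}\label{eq:star}
\theta_x^* = N_{w_\Delta} \theta_{-w_\Delta(x)} N_{w_\Delta}^{-1} \qquad x \in X .
\end{equation}

Let $\Gamma$ be a finite group that acts on the based root datum, preserves the labels, and acts on
$\HH^\circ$ by automorphisms
\[
\gamma(N_w \theta_x) = z_\gamma(x) N_{\gamma w \gamma^{-1}} \theta_{\gamma(x)} \qquad w \in W,\; x \in X .
\]
The points $z_\gamma \in T$ are necessarily fixed by $W$. In view of \eqref{eq:star}, $\Gamma$
commutes with $*$ precisely when they lie in $T_\un$. That is needed to extend $*$ to the crossed
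product, so we assume it. Let $\natural$ be a 2-cocycle of $\Gamma$, normalized so that $N_e = 1$ and
$|\natural| = 1$, and put
\[
\HH = \HH^\circ \rtimes \C[\Gamma,\natural], \qquad N_\gamma^* = N_\gamma^{-1}, \qquad
N_{w\gamma} = N_w N_\gamma \quad (w \in W, \gamma \in \Gamma).
\]
The group $W\Gamma = W \rtimes \Gamma$ acts on $\A$ and on $T$, and has the length function
$\ell(w\gamma) = \ell(w)$. By the Bernstein presentation \cite[\S 3]{Lus}, every $h \in \HH$ has a
unique expansion $h = \sum_{w \in W\Gamma} N_w h_w$ with $h_w \in \A$, and
\begin{equation}\label{eq:tri}
a N_w \in N_w \, w^{-1}(a) + \sum\nolimits_{\ell(v) < \ell(w)} N_v \A \qquad a \in \A,\; w \in W\Gamma .
\end{equation}
The $N_w$ with $w \in W\Gamma$ span a subalgebra $\HH_\fin$. They are orthonormal for its standard trace:
\begin{equation}\label{eq:orth}
(N_w^* N_v)_e = \delta_{w,v} .
\end{equation}

The algebra $\A$ has its own conjugate-linear involution $\theta_x^\sharp = \theta_{-x}$. It commutes
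with $W\Gamma$, and on $T_\un$ it is complex conjugation of functions. We write $a \geq 0$ if
$a(t) \geq 0$ for all $t \in T_\un$. Note that a nonzero element of $\A$ is nonzero on a dense subset
of $T_\un$.

For a vector space $V$, let $V^\he$ be the space of conjugate-linear maps $V \to \C$. If $V$ is an
$\HH$-module, then so is $V^\he$, by $(h\xi)(v) = \xi(h^* v)$. For $\A$-modules we use $\sharp$ in
place of $*$. For a smooth group representation, $\he$ denotes the smooth part of the
conjugate-linear dual. All sesquilinear forms are conjugate-linear in the first variable.

We define an $\A$-valued form on $\HH$ by
\[
\langle h,h' \rangle = \sum\nolimits_{w \in W\Gamma} (h_w)^\sharp \, h'_w .
\]
Clearly $\langle h,h \rangle \geq 0$, and $\langle h,h \rangle \neq 0$ if $h \neq 0$. Every right
$\A$-linear map $\HH \to \A$ equals $\langle k, \cdot \rangle$ for a unique $k \in \HH$.

The next lemma expresses the known duality for principal series, see \cite[Theorem 2.20]{Opd},
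\cite[Lemma 1.1]{OpSo} and, in the graded case, \cite[Proposition 1.4]{BaMo}. We prove it by looking
at the coefficient of the longest element, a familiar device for comparing induction with
coinduction (cf.\ \cite{Vig}).

\begin{lem}\label{lem:form}
For all $h,h',k \in \HH$ we have $\langle h,h' \rangle = (h^* h')_e$. In particular
$\langle kh,h' \rangle = \langle h,k^* h' \rangle$.
\end{lem}
\begin{proof}
Let $y \in \HH$. By \eqref{eq:orth}, $(N_{w_\Delta} y)_e = y_{w_\Delta}$. No element of $W\Gamma$ is
longer than $w_\Delta$, so \eqref{eq:tri} gives $(ay)_{w_\Delta} = w_\Delta(a) \, y_{w_\Delta}$ for
$a \in \A$. With \eqref{eq:star} we get
\[
(\theta_x^* N_{w_\Delta} y)_e = (N_{w_\Delta} \theta_{-w_\Delta(x)} y)_e
= \theta_{-x} \, y_{w_\Delta} = \theta_x^\sharp \, (N_{w_\Delta} y)_e .
\]
As $N_{w_\Delta}$ is invertible, $(a^* y)_e = a^\sharp y_e$ for all $a \in \A$ and $y \in \HH$. Therefore
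\[
(h^* h')_e = \sum\nolimits_{w,v} (h_w)^\sharp \, (N_w^* N_v)_e \, h'_v = \langle h,h' \rangle . \qedhere
\]
\end{proof}

\section{Endomorphisms that fix the Bernstein subalgebra}\label{sec:rigid}

In this section we assume that $W\Gamma$ acts faithfully on $X$. Let $K$ be the quotient field of
$\A$. For $w \in W\Gamma$ we put
\[
I_w = \{ \tau \in \HH : a \tau = \tau \, w^{-1}(a) \text{ for all } a \in \A \} .
\]
Notice that $I_w I_v \subset I_{wv}$. These are the intertwining elements familiar from
\cite[\S 5]{Lus}, but we will not need formulas for them.

\begin{lem}\label{lem:int}
\enuma{
\item There is a $K$-basis $\{\tau_w : w \in W\Gamma\}$ of $\HH \otimes_\A K$ such that
$I_w = \tau_w \A$. Moreover $I_e = \A$.
\item For $\tau \in I_w$ and $y \in \HH$ we have
$\langle \tau, y\tau \rangle = \langle \tau,\tau \rangle \, w^{-1}(y_e)$.
}
\end{lem}
\begin{proof}
(a) By \eqref{eq:tri}, left multiplication by $\A$ on $\HH \otimes_\A K$ is triangular, with the
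distinct characters $a \mapsto w^{-1}(a)$ on the diagonal. Hence $\HH \otimes_\A K$ is a direct sum
of eigenlines, and $I_w$ is the intersection of $\HH$ with the line for $w$. Since $\A$ is a unique
factorization domain, that line contains a vector $\tau_w$ whose coordinates lie in $\A$ and have no
common factor. Then $I_w = \tau_w \A$. For $w = e$ we can take $\tau_e = 1$.

(b) The map $\mu(y) = w \big( \langle \tau, y\tau \rangle \big)$ is right $\A$-linear, so
$\mu = \langle k, \cdot \rangle$ for some $k \in \HH$. For $a \in \A$, Lemma \ref{lem:form} yields
\[
\langle ak, y \rangle = \mu(a^* y) = w \big( \langle a\tau, y\tau \rangle \big)
= a^\sharp \mu(y) = \langle ka, y \rangle .
\]
Thus $k \in I_e = \A$, and $\mu(y) = k^\sharp y_e = \mu(1) y_e$. Now apply $w^{-1}$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\phi$ be an algebra endomorphism of $\HH$ that fixes $\A$ pointwise. Suppose that there is a
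$b \in \HH$ with $b_e \neq 0$ such that $\langle h, b \, \phi(h) \rangle \geq 0$ for all $h \in \HH$.
Then $\phi$ is the identity.
\end{prop}
\begin{proof}
Fix $w \in W\Gamma$ and write $\tau = \tau_w$. Since $\phi$ preserves $I_w$, we have
$\phi(\tau) = \tau z$ with $z \in \A$. By Lemma \ref{lem:int}.b
\[
0 \leq \langle \tau, b \tau z \rangle = \langle \tau,\tau \rangle \, w^{-1}(b_e) \, z .
\]
The first two factors on the right are nonzero and $\geq 0$ (take $h = 1$ to see that
$b_e \geq 0$). Hence $z \geq 0$.

Lemma \ref{lem:int}.b with $y = h^* h$ gives
$\langle h\tau,h\tau \rangle = \langle \tau,\tau \rangle \, w^{-1}(\langle h,h \rangle)$, so
$h\tau \neq 0$ whenever $h \neq 0$. If $n$ is the order of $w$, then $\tau^n$ is therefore a nonzero
element of $I_e = \A$. Now
\[
\tau^n = \phi(\tau^n) = (\tau z)^n = \tau^n \, z \, w^{-1}(z) \cdots w^{1-n}(z) ,
\]
so $z \, w^{-1}(z) \cdots w^{1-n}(z) = 1$. In particular $z$ is a unit of $\C[X]$, say
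$z = c \, \theta_x$. From $z \geq 0$ we get $x = 0$ and $c > 0$. Then $c^n = 1$, so $z = 1$.

Thus the right $\A$-linear map $\phi$ fixes a $K$-basis of $\HH \otimes_\A K$.
\end{proof}

\section{Hermitian duals in a Bernstein block}\label{sec:padic}

Let $G$ be a connected reductive group over a non-archimedean local field, $Q = MU$ a parabolic
subgroup and $\sigma$ an irreducible unitary supercuspidal representation of $M$. Write
$\mf s = [M,\sigma]_G$. Let $M^1 \subset M$ be the subgroup generated by all compact subgroups, and
let $(\sigma_1,V_1)$ be an irreducible subrepresentation of $\sigma|_{M^1}$.

By a theorem of Bernstein, $\Pi = I_Q^G(\ind_{M^1}^M \sigma_1)$ is a finitely generated projective
generator of $\Rep(G)^{\mf s}$, see \cite[\S VI.10.1]{Ren} and \cite[\S 1.8]{Roc}. We let
$\End_G(\Pi)^{op}$ act on $\Pi$ from the right, and on $\Hom_G(\Pi,\pi)$ by $(h\Phi)(f) = \Phi(fh)$.

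As in \cite{Hei}, \cite[\S 10]{Sol} and \cite[Condition 5.1]{OpSo}, we suppose that $\sigma|_{M^1}$
is multiplicity-free. Then $V_1$ is stable under the finite index subgroup
$M^\sigma = \{ m \in M : m \cdot \sigma_1 \cong \sigma_1 \}$, and
\[
\ind_{M^1}^{M^\sigma} \sigma_1 \cong V_1 \otimes \C[M^\sigma/M^1] ,
\]
where $m \in M^\sigma$ acts on the right hand side as $\sigma(m) \otimes m$. Put $Q' = M^\sigma U$,
so that $Q' \backslash G$ is compact. Let $I$ denote inflation from $M^\sigma$ to $Q'$, followed by
normalized induction to $G$. By transitivity of induction
\begin{equation}\label{eq:Pi}
\Pi = I \big( V_1 \otimes \C[M^\sigma/M^1] \big) .
\end{equation}

\begin{cond}\label{cond}
We are given an algebra isomorphism $\HH \cong \End_G(\Pi)^{op}$ such that:
\begin{enumerate}[(i)]
\item $X = M^\sigma/M^1$, and $\A$ acts on \eqref{eq:Pi} by multiplication on the second tensor factor,
\item $W\Gamma$ acts faithfully on $X$.
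\end{enumerate}
\end{cond}

The isomorphisms in \cite[Th\'eor\`eme 7.7]{Hei} and \cite[\S 10]{Sol} satisfy (i) by construction.
There $W\Gamma$ is a subgroup of $N_G(M)/M$, which acts on $X$ by conjugation. That action is
faithful, because $X$ spans the real Lie algebra of the maximal split central torus of $M$, and $M$
is the centralizer of that torus. So this condition covers the setting of \cite[Theorem A]{OpSo}.
We assume it for the remainder of the section.

Since $\Pi$ is a progenerator, $\Hom_G(\Pi,\cdot) : \Rep(G)^{\mf s} \to \Mod(\HH)$ is an equivalence
with quasi-inverse $\Pi \otimes_\HH \cdot$. In particular, for every $\HH$-module $V$,
\begin{equation}\label{eq:unit}
V \to \Hom_G(\Pi, \Pi \otimes_\HH V), \quad v \mapsto (f \mapsto f \otimes v) \quad
\text{is an isomorphism.}
\end{equation}

Let $(\,,)$ be an $M^\sigma$-invariant inner product on $V_1$. The $\A$-valued form
$\langle v \otimes a, v' \otimes a' \rangle = (v,v') \, a^\sharp a'$ on $V_1 \otimes \A$ is
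$M^\sigma$-invariant, so
\[
\langle f,f' \rangle = \int_{Q' \backslash G} \langle f(g), f'(g) \rangle \, \mathrm{d}g
\]
is a $G$-invariant $\A$-valued form on $\Pi$. The integral is a finite sum, by smoothness and
compactness. We have $\langle fa,f'a' \rangle = a^\sharp \langle f,f' \rangle a'$ for
$a,a' \in \A$. Further $\langle f,f \rangle \geq 0$, and $\langle f,f \rangle \neq 0$ if $f \neq 0$.

\begin{lem}\label{lem:dual}
For every $\A$-module $L$, the map
\[
\Pi \otimes_\A L^\he \to (\Pi \otimes_\A L)^\he, \qquad
f \otimes \xi \mapsto \big( f' \otimes l \mapsto \xi( \langle f,f' \rangle \, l ) \big)
\]
is an isomorphism of $G$-representations.
\end{lem}
\begin{proof}
The functor $I$ is exact and commutes with direct sums, so $\Pi \otimes_\A L = I(V_1 \otimes L)$, and
likewise for $L^\he$. The open subgroup $M^1 \subset M^\sigma$ acts trivially on $L$ and admissibly
on $V_1$. Hence the inner product identifies $(V_1 \otimes L)^\he$ with $V_1 \otimes L^\he$.
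Finally, for every smooth $M^\sigma$-representation $\rho$, integration over $Q' \backslash G$ gives
an isomorphism $I(\rho^\he) \cong I(\rho)^\he$, see \cite[2.25]{BeZe} or \cite[III.2.7]{Ren}.
For $\rho = V_1 \otimes L$ this is the map in the statement.
\end{proof}

Now we define a $G$-invariant $\HH$-valued sesquilinear form on $\Pi$:
\[
[f,f'] = \sum\nolimits_{w \in W\Gamma} N_w \, \langle f N_w, f' \rangle .
\]
Expanding $h = \sum_w N_w h_w$, we see that it is characterized by
\begin{equation}\label{eq:char}
\langle h, [f,f'] \rangle = \langle fh, f' \rangle \qquad \text{for all } h \in \HH .
\end{equation}
Let $\overline\Pi$ be the complex conjugate of $\Pi$, and let $B = (\overline\Pi \otimes_\C \Pi)_G$
be the space of $G$-coinvariants.

\begin{prop}\label{prop:univ}
\enuma{
\item The linear map $\beta : B \to \HH$, $f \otimes f' \mapsto [f,f']$, is bijective.
\item $[fh,f'h'] = h^* [f,f'] h'$ for all $f,f' \in \Pi$ and $h,h' \in \HH$.
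}
\end{prop}
\begin{proof}
(a) It suffices to show that the transpose $\beta^\he : \HH^\he \to B^\he = \Hom_G(\Pi,\Pi^\he)$ is
bijective. By \eqref{eq:unit} for $V = \HH \otimes_\A \A^\he$ and Lemma \ref{lem:dual} for $L = \A$,
\[
\bigoplus\nolimits_{w \in W\Gamma} N_w \otimes \A^\he \;\cong\; \Hom_G(\Pi, \Pi \otimes_\A \A^\he)
\;\cong\; \Hom_G(\Pi,\Pi^\he) .
\]
Explicitly, every element of $B^\he$ has the form
$f \otimes f' \mapsto \sum_w \xi_w(\langle fN_w,f' \rangle)$ for unique $\xi_w \in \A^\he$.
This is $\xi \circ \beta$, where $\xi \in \HH^\he$ is given by $\xi(h) = \sum_w \xi_w(h_w)$.
So $\beta^\he$ is bijective.

(b) By \eqref{eq:char} and Lemma \ref{lem:form}, for all $k \in \HH$
\[
\langle k, [fh,f'] \rangle = \langle fhk, f' \rangle = \langle hk, [f,f'] \rangle
= \langle k, h^* [f,f'] \rangle .
\]
Thus $[fh,f'] = h^*[f,f']$.

The operator $f \otimes f' \mapsto f \otimes f'h'$ on $B$ commutes with all the operators
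$f \otimes f' \mapsto fh \otimes f'$. Under $\beta$ it becomes an operator on $\HH$ that commutes
with all left multiplications. Hence there is a unique $\phi(h') \in \HH$ such that
\[
[f,f'h'] = [f,f'] \, \phi(h') \qquad \text{for all } f,f' \in \Pi .
\]
By uniqueness, $\phi$ is an algebra endomorphism of $\HH$. It fixes $\A$ pointwise, because
$[f,f'a] = [f,f']a$ for $a \in \A$.

Choose $f \neq 0$ and put $b = [f,f]$. Then $b_e = \langle f,f \rangle \neq 0$, and by \eqref{eq:char}
\[
\langle h, b \, \phi(h) \rangle = \langle h, [f,fh] \rangle = \langle fh,fh \rangle \geq 0
\qquad \text{for all } h \in \HH .
\]
Proposition \ref{prop:rigid} says that $\phi$ is the identity.
\end{proof}

\begin{thm}\label{thm:main}
Assume Condition \ref{cond}. Let $\pi \in \Rep(G)^{\mf s}$, put $V = \Hom_G(\Pi,\pi)$ and identify
$\pi$ with $\Pi \otimes_\HH V$. Then $\pi^\he \in \Rep(G)^{\mf s}$, and the formula
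\[
\Phi_\xi(f)(f' \otimes v) = \xi \big( [f,f'] \, v \big) \qquad \xi \in V^\he,\; f,f' \in \Pi,\; v \in V
\]
defines an isomorphism of $\HH$-modules $V^\he \to \Hom_G(\Pi,\pi^\he)$, $\xi \mapsto \Phi_\xi$,
which is natural in $\pi$.
\end{thm}
\begin{proof}
Let $L$ be the restriction of $V$ to $\A$. As $\pi$ is a quotient of $\Pi \otimes_\A L$,
Lemma \ref{lem:dual} embeds $\pi^\he$ in $\Pi \otimes_\A L^\he$, which lies in $\Rep(G)^{\mf s}$.

By Proposition \ref{prop:univ}, $\beta$ is an isomorphism of right $\HH$-modules. Therefore
\[
(\overline\Pi \otimes_\C \pi)_G = B \otimes_\HH V \cong V, \qquad
f \otimes f' \otimes v \mapsto [f,f'] \, v .
\]
The transpose of this bijection is $\xi \mapsto \Phi_\xi$, and it is visibly natural.
It is $\HH$-linear because
\[
\Phi_\xi(fh)(f' \otimes v) = \xi \big( h^* [f,f'] \, v \big) = \Phi_{h\xi}(f)(f' \otimes v) . \qedhere
\]
\end{proof}

\section{Parabolic induction and second adjointness}\label{sec:par}

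From now on $\HH$ is any algebra as in Section \ref{sec:prelim}, and $W\Gamma$ need not act
faithfully. Let $P \subset \Delta$, let $w_P$ be the longest element of $W_P$ and put
\[
u = w_\Delta w_P, \qquad P^{op} = u(P) = -w_\Delta(P), \qquad N = N_{u^{-1}} .
\]
Let $\Gamma_P = \Gamma_{P^{op}}$ be any subgroup of $\Gamma$ that stabilizes $P$. Its elements
commute with $u$, so this includes the setting of \cite[Condition 8.1]{OpSo}.

The parabolic subalgebra $\HH^P = \bigoplus_{w \in W_P\Gamma_P} N_w \A$ is itself a twisted affine
Hecke algebra, with its own involution $*_P$. The isomorphism of based root data given by $u$ induces
a $*$-isomorphism $\psi_{\Delta P} : \HH^P \to \HH^{P^{op}}$, namely
\[
\theta_x \mapsto \theta_{u(x)}, \qquad N_w \mapsto N_{uwu^{-1}} \quad (w \in W_P), \qquad
N_\gamma \mapsto N_\gamma \quad (\gamma \in \Gamma_P) .
\]
Its inverse is $\psi_{\Delta P^{op}}$. We also need the algebra homomorphism $j : \HH^P \to \HH$,
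$j(h) = (h^{*_P})^*$.

Let $D \ni e$ be a set of representatives of minimal length for $W\Gamma / W_P\Gamma_P$.
For $d \in D$ and $v \in W_P\Gamma_P$ we have $N_d N_v \in \C^\times N_{dv}$. Thus
$\HH = \bigoplus_{d \in D} N_d \HH^P$. Let $p : \HH \to \HH^P$ be the projection on the summand for
$d = e$. It is right $\HH^P$-linear.

\begin{lem}\label{lem:par}
Let $h \in \HH^P$, $y \in \HH$ and $d,d' \in D$.
\enuma{
\item $p(j(h) y) = h \, p(y)$ and $p(N_d^* N_{d'}) = \delta_{d,d'}$.
\item $j(h) = N \psi_{\Delta P}(h) N^{-1}$.
}
\end{lem}
\begin{proof}
(a) The form $\langle\,,\rangle$ of $\HH$ restricts to that of $\HH^P$, and $p$ is the orthogonal
projection. For $k \in \HH^P$, Lemma \ref{lem:form} for $\HH$ and for $\HH^P$ gives
\[
\langle k, j(h) y \rangle = \langle h^{*_P} k, y \rangle = \langle h^{*_P} k, p(y) \rangle
= \langle k, h \, p(y) \rangle .
\]
That is the first claim. The second follows from
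$\langle N_v, N_d^* N_{d'} \rangle = \langle N_d N_v, N_{d'} \rangle$ for $v \in W_P\Gamma_P$.

(b) For $h = \theta_x$, apply \eqref{eq:star} in $\HH^P$ and in $\HH$, and use
$N_{w_\Delta} = N_{w_P} N$. For $w \in W_P$ we have $j(N_w) = N_w$, and
$N_w N = N_{wu^{-1}} = N N_{uwu^{-1}}$ because the lengths add up. For $\gamma \in \Gamma_P$, the
element $j(N_\gamma) = N_\gamma$ commutes with $N$.
\end{proof}

\begin{thm}\label{thm:par}
For $\rho \in \Mod(\HH^P)$ and $\pi \in \Mod(\HH)$ there are natural isomorphisms
\enuma{
\item $\ind_{\HH^P}^{\HH}(\rho^\he) \cong \ind_{\HH^P}^{\HH}(\rho)^\he$,
\item $\Res^{\HH}_{\HH^P}(\pi^\he) \cong \Res^{\HH}_{\HH^{P^{op}}}(\pi)^\he \circ \psi_{\Delta P}$,
\item $\Hom_\HH \big( \pi, \ind_{\HH^P}^{\HH} \rho \big) \cong
\Hom_{\HH^P} \big( \pi \circ \psi_{\Delta P}, \rho \big)$,
\item $\Hom_{\HH^P} \big( \Res^{\HH}_{\HH^P} \pi, \rho \big) \cong
\Hom_\HH \big( \pi, \ind_{\HH^{P^{op}}}^{\HH} (\rho \circ \psi_{\Delta P}^{-1}) \big)$.
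}
\end{thm}
\begin{proof}
(a) By Lemma \ref{lem:par}.a, the pairing $(y' \otimes \xi)(y \otimes v) = \xi \big( p(y'^* y) v \big)$
is well-defined, and it identifies $\bigoplus_d N_d \otimes \rho^\he$ with
$(\bigoplus_d N_d \otimes \rho)^\he$. It is clearly $\HH$-invariant.

(b) For $h \in \HH^P$, Lemma \ref{lem:par}.b says that
$h^* = N \, \psi_{\Delta P}(h)^{*_{P^{op}}} N^{-1}$. So $\xi \mapsto \xi \circ \pi(N)$ is the required
isomorphism.

(c) The module coinduced from $\rho$ along $j$ consists of the linear maps $\Phi : \HH \to \rho$ with
$\Phi(j(h)y) = h\Phi(y)$ for $h \in \HH^P$. By Lemma \ref{lem:par}.a,
$y' \otimes v \mapsto (y \mapsto p(yy')v)$ is an $\HH$-homomorphism from $\ind_{\HH^P}^{\HH}\rho$ to
this module. It is bijective, because $\HH = \bigoplus_d j(\HH^P) N_d^*$ and
$p(N_d^* N_{d'}) = \delta_{d,d'}$. Hence the left adjoint of $\ind_{\HH^P}^{\HH}$ is
$\pi \mapsto \pi \circ j$, and $\pi \circ j \cong \pi \circ \psi_{\Delta P}$ by Lemma \ref{lem:par}.b.

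(d) This is part (c) for $P^{op}$ and $\rho \circ \psi_{\Delta P}^{-1}$.
\end{proof}

\section{Generic constituents of principal series}\label{sec:gen}

Suppose that $\natural = 1$ and that $\lambda(\alpha) \geq \lambda^*(\alpha) \geq 0$ for all
$\alpha \in R$, as in \cite[\S 7--8]{OpSo}. The semisimple algebra $\HH_\fin$ has the character $\St$,
with $\St(T_s) = -1$ and $\St(N_\gamma) = \det_X(\gamma)$. An $\HH$-module is called generic if its
restriction to $\HH_\fin$ contains $\St$.

For $\alpha \in \Delta$, $s = s_\alpha$ and $a \in \A$, the cross relation from \cite[\S 3]{Lus} reads
\begin{equation}\label{eq:cross}
a (T_s + 1) - (T_s + 1) s(a) = (a - s(a)) \, \mc G_\alpha ,
\end{equation}
where
\[
\mc G_\alpha = \frac{q^{(\lambda(\alpha) + \lambda^*(\alpha))/2} \theta_\alpha - 1}{\theta_\alpha - 1}
\cdot \frac{q^{(\lambda(\alpha) - \lambda^*(\alpha))/2} \theta_\alpha + 1}{\theta_\alpha + 1} .
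\]
Each of these two fractions is either identically $1$ or vanishes only where $|\theta_\alpha| < 1$.
So $\mc G_\alpha^{-1}$ is regular at every $t \in T$ with $|\alpha(t)| \geq 1$. We will move weights
by simple reflections, a standard technique that goes back at least to \cite{Kat}.

\begin{thm}\label{thm:gen}
Let $t \in T$.
\enuma{
\item $\ind_\A^\HH(t)$ has a unique generic irreducible constituent $\pi_t$.
\item If $|\alpha(t)| \leq 1$ for all $\alpha \in \Delta$, then $\pi_t$ is a quotient of $\ind_\A^\HH(t)$.
\item If $|\alpha(t)| \geq 1$ for all $\alpha \in \Delta$, then $\pi_t$ is a subrepresentation of
$\ind_\A^\HH(t)$.
}
\end{thm}
\begin{proof}
(a) The restriction of $\ind_\A^\HH(t)$ to $\HH_\fin$ is the regular representation, which contains
$\St$ exactly once.

(b) Let $t'$ be an $\A$-weight of $\pi_t$, with eigenvector $v$, and let $\alpha \in \Delta$ satisfy
$|\alpha(t')| \geq 1$. We claim that $st'$ is also a weight, where $s = s_\alpha$.

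Suppose that it is not. By \eqref{eq:cross}, $\C v + \C T_s v$ is an $\A$-module, which would have
the weight $st'$ if it had dimension two. So $T_s v \in \C v$. As $\pi_t = \HH v = \HH_\fin v$, a
nonzero $\HH_\fin$-homomorphism $\pi_t \to \St$ does not kill $v$. Hence $T_s v = -v$. Applying
\eqref{eq:cross} to $v$, we find that $(a - s(a)) \mc G_\alpha$ vanishes at $t'$ for all $a \in \A$.
Since $\mc G_\alpha^{-1}$ is regular at $t'$, this forces $st' = t'$. That contradiction proves the claim.

The set of weights of $\pi_t$ is $\Gamma$-stable, and by \eqref{eq:tri} it is contained in
$W\Gamma t$. So we can choose $w \in W$ of minimal length such that $wt$ is a weight. If $w \neq e$,
there is an $\alpha \in \Delta$ with $w^{-1}\alpha$ negative. Then $|\alpha(wt)| \geq 1$, so
$s_\alpha w t$ is a weight, while $\ell(s_\alpha w) < \ell(w)$. Therefore $w = e$, and Frobenius
reciprocity gives a surjection $\ind_\A^\HH(t) \to \pi_t$.

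(c) By part (b), $\ind_\A^\HH(\bar t^{-1})$ has a generic irreducible quotient. Its Hermitian dual is
irreducible, and it is generic because $\St^\he = \St$. By Theorem \ref{thm:par}.a with
$P = \emptyset$ and $\Gamma_P = \{e\}$, this dual is a subrepresentation of
$\ind_\A^\HH(\bar t^{-1})^\he \cong \ind_\A^\HH(t)$.
\end{proof}

\end{document}
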